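\documentclass[epj,referee]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sH}{{\sf H}}

\begin{document}

\title{The Parisi solution around the spherical model:\\
an expansion to all orders, down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Crisanti, De Dominicis and Sarlat proposed to study the low temperature
phase of the Sherrington-Kirkpatrick model by expanding around its
spherical approximation. They computed the first correction, with no
estimate of the error, and found a continuous solution only above
$T\simeq0.78$. We give the expansion a small parameter by imposing the
spherical constraint on blocks of $M$ spins, $M=1$ being the Ising model.
We prove that the Parisi order parameter and the free energy have
asymptotic expansions in $1/M$ to all orders, with remainders uniform in
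$0<T<1$. The earlier approximation is the first order, and its failure at
low temperature occurs only at $M=1$. We compute the second order at all
temperatures. The ground state energy is
$-1+1/(4M)-1/(160M^2)+O(M^{-3})$, and the Replicon band keeps a width
$3/(2M)+O(M^{-2})$ as $T\to0$.}

\maketitle

\section{Introduction}

The Sherrington-Kirkpatrick (SK) Hamiltonian \cite{SK} is
\begin{equation}
{\cal H}=-\sum_{1\le i<j\le N}J_{ij}\sigma_i\sigma_j ,
\end{equation}
with independent centered Gaussian couplings of variance $1/N$. We take
real spins, divide them into blocks of size $M$, and require
\begin{equation}\label{block}
\sum_{i\in{\rm block}}\sigma_i^2=M
\end{equation}
in every block, with the uniform probability measure on each sphere. For
$M=1$ this is the Ising model. For $M=N$ it is the spherical model, which
is replica symmetric (RS) and explicitly solvable \cite{KTJ}. We keep $M$
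fixed as $N\to\infty$, and denote by $f$ and $e$ the free energy and the
energy per spin at temperature $T=1/\beta$.

The Ising model is solved by Parisi's order parameter $Q(x)$ \cite{Parisi}.
It is now a theorem that replica symmetry breaking is continuous (full-RSB)
for all $T<1$ \cite{Lopatto} and at $T=0$ \cite{Chen26}. These results do
not give the form of $Q(x)$. At low temperature that form is known from
resummed series, numerical solutions and scaling arguments
\cite{CR,Pankov,OSS}, on which the study of the Hessian also rests
\cite{CD}.

Crisanti, De Dominicis and Sarlat \cite{CDS} sought a more explicit route.
They expanded the replicated free energy around the spherical approximation
in two-particle irreducible (2-PI) graphs, and solved the first truncation,
called the two-replica approximation. It has a marginally stable full-RSB
solution, but only for $T\ge0.7829\ldots$, and a stable RS solution for
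$T<0.34\ldots$. The low temperature phase is therefore missed. The
expansion has no small parameter, and its higher orders were left open.

The block size supplies such a parameter, as the number of components does
in the $M$-vector spin glass. That model is RS for $M=\infty$ \cite{AJKT}.
Expansions around this RS limit were considered in \cite{AM,Moore}, and
\cite{Moore} contains the $1/M$ correction to the ground state energy.
Single-site spheres of large dimension also enter Talagrand's solution of
the spherical model \cite{Tal}, where only their limit is needed. We know
of no earlier expansion of the full-RSB solution in $1/M$ with a controlled
remainder.

Our main result is such an expansion. Throughout,
\begin{equation}
\epsilon=\frac1M,\qquad \tau=1-T,\qquad d=\frac1{2-T},
\end{equation}
and $x(t)$ is the inverse of $Q(x)$, that is, the distribution function of
the Parisi measure.

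\begin{theorem}\label{main}
There is $M_0$ such that the following holds for all $M\ge M_0$ and all
$0<T<1$.

(i) The Parisi functional has a unique minimizer. For some $q\in(0,1)$,
\begin{equation}
x(t)=\epsilon\,T g(t)\quad(t<q),\qquad x(t)=1\quad(t\ge q),
\end{equation}
where $g\in C^1[0,q]$, $g(0)=0$ and $1\le g'\le7$.

(ii) For every $k$ there is $C_k$, independent of $M$ and $T$, such that
\begin{equation}
\Big\|g-\sum_{j<k}\epsilon^jg_j\Big\|_{C^1[0,q]}\le C_k\,\epsilon^k .
\end{equation}
The $g_j$ are polynomials in $t$, $T$ and $d$ with rational coefficients,
given by a finite algebraic recursion. The quantities $\beta(1-q)$, $e$ and
$f$ also have expansions to all orders with uniform remainders. For the
first two the coefficients are polynomials in $T$ and $d$.

(iii) The first terms are
\begin{align}
g_0&=6d^2\,t,\label{g0}\\
g_1&=d^6\big[12(3\tau^4-2\tau^3-4\tau-1)\,t
 +(146-28\tau-94\tau^2)\,t^3+96(1+\tau)\,t^4\big],\label{g1}\\
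-e&=\frac{1+\tau}{2}-\frac{\tau^3}{(1+\tau)^2}\,\epsilon
 +\frac{\tau^3(20+35\tau-118\tau^2+67\tau^3)}{10(1+\tau)^6}\,\epsilon^2
 +O(\epsilon^3).\label{e2}
\end{align}
\end{theorem}

The uniformity in $T$ gives access to the ground state. Up to errors
$O(T+M^{-3})$,
\begin{align}
\beta x(t)&=\frac{3t}{2M}
 +\frac1{M^2}\Big(3t^4+\frac38t^3-\frac34t\Big)\qquad(t<q),\\
\beta(1-q)&=1-\frac3{4M}-\frac{51}{160M^2},\label{chi0}\\
-e&=1-\frac1{4M}+\frac1{160M^2}.\label{e0}
\end{align}
The theorem concerns large $M$. It gives no error bound at $M=1$, a point
we return to in the Conclusion.

Section \ref{sec:gen} sets up the equation of motion and the stability
criteria. Section \ref{sec:zero} treats the spherical limit and states the
estimates that hold uniformly in $T$. Section \ref{sec:two} solves the
two-replica approximation for every $M$ and identifies it with the first
order. Section \ref{sec:all} proves Theorem \ref{main} and derives the
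Replicon band. The proof of the estimates and the second order computation
are in the appendices.

\section{General formalism}\label{sec:gen}

\subsection{Equation of motion}

Write the spins of a block as $\sqrt M\,{\bf n}$, with ${\bf n}$ a unit
vector of $\mathbb R^M$. The replica Lagrangian per spin is, with
$Q_{aa}=1$,
\begin{equation}\label{lag}
{\cal L}[Q]=-\frac{\beta^2}{4}\sum_{ab}Q_{ab}^2+\epsilon\ln\int
\prod_a d{\bf n}_a\,
\exp\Big(\frac{\beta^2}{2\epsilon}\sum_{ab}Q_{ab}\,
{\bf n}_a\cdot{\bf n}_b\Big).
\end{equation}
This is also the Lagrangian of the $M$-vector spin glass restricted to
$O(M)$-invariant order parameters.

Let $\gamma=\beta x:[0,1]\to[0,\beta]$ be nondecreasing, and let
$\phi(t,y)$, $y\in\mathbb R^M$, solve
\begin{align}
&\partial_t\phi+\tfrac12\big(\epsilon\Delta\phi+\gamma|\nabla\phi|^2\big)=0,
\label{pde}\\
&\phi(1,y)=F(y)\equiv\epsilon T\ln\int d{\bf n}\;
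e^{y\cdot{\bf n}/(\epsilon T)} .
\end{align}
The Parisi formula reads
\begin{equation}\label{parisi}
-f=\inf_\gamma{\cal P}[\gamma],\qquad
{\cal P}[\gamma]=\phi(0,0)-\frac12\int_0^1t\,\gamma(t)\,dt .
\end{equation}
It is a case of the rigorous formula for vector spins \cite{Pan}, in the
form of \cite[Theorem 1.1]{ChenA} and \cite[Theorem 1.1]{ChenB}, with
covariance function $\xi(A)=\frac12M\beta^2(\Tr A)^2$. This function is
convex and depends only on the trace of the overlap matrix, and the
self-overlap has trace $1$. The matrix order parameter thus reduces to a
scalar one, with no symmetry assumption.

We use the following standard properties of (\ref{pde})
\cite{AC,JT,ChenC}. The function $\phi$ is convex and radial in $y$, and
$|\nabla\phi|\le1$. Its $y$-derivatives of every positive order are
bounded, by constants that depend on $T$ and $M$ but not on $\gamma$. If
$W$ is a Brownian motion in $\mathbb R^M$, then
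\begin{equation}\label{control}
\phi(0,0)=\max_\alpha\E\Big[F\Big(\int_0^1\gamma\alpha\,dt
+\sqrt\epsilon\,W_1\Big)-\frac12\int_0^1\gamma|\alpha|^2dt\Big]
\end{equation}
over bounded adapted processes $\alpha$. The maximum is attained at
$\alpha_t=m_t\equiv\nabla\phi(t,Y_t)$, where
\begin{equation}
dY=\gamma\,m_t\,dt+\sqrt\epsilon\,dW,\qquad Y_0=0 .
\end{equation}

Set $\sH_t=\nabla^2\phi(t,Y_t)$. It\^o's formula gives
\begin{equation}\label{ito}
dm=\sqrt\epsilon\,\sH\,dW,\qquad
d\sH=-\gamma\sH^2dt+\sqrt\epsilon\,\nabla^3\phi\,dW .
\end{equation}
Hence $G(t)=\E|m_t|^2$ and $\chi(t)=\epsilon\,\E\Tr\sH_t$ obey
\begin{equation}\label{Gder}
G'=\epsilon\,\E\Tr\sH^2,\qquad \chi'=-\gamma G',\qquad
G''=2(\epsilon A-\gamma B),
\end{equation}
where
\begin{equation}
A(t)=\tfrac12\epsilon\,\E|\nabla^3\phi(t,Y_t)|^2,\qquad
B(t)=\epsilon\,\E\Tr\sH_t^3 .
\end{equation}
Since $|{\bf n}|=1$,
\begin{equation}\label{sphere}
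\epsilon\Delta F=\beta\,(1-|\nabla F|^2).
\end{equation}
If $\gamma=\beta$ on $[q,1]$, it follows that $\phi=F+\beta(1-t)/2$ and
$\chi=\beta(1-G)$ on that interval.

The equation of motion of a full-RSB solution is $G(t)=t$ on $[0,q]$.
Differentiating it twice, as in \cite{SD}, gives $\gamma=\epsilon A/B$.

\subsection{Stability}

The next criterion shows that a solution of the equation of motion is the
global minimum. Its proof is the convexity argument of \cite{AC,JT}.

\begin{lemma}\label{crit}
Suppose that $G'>0$, that $G(t)=t$ on $[0,q]$, and that $\gamma=\beta$ and
$G(t)\le t$ on $[q,1]$. Then $\gamma$ is the unique minimizer of
${\cal P}$.
\end{lemma}

\noindent{\it Proof.}
Let $\gamma+\delta$ be another order parameter and
$Z=\int_0^1\delta\,m_t\,dt$. Use the control $\alpha=m$ in (\ref{control})
for $\gamma+\delta$. Since $m$ is a martingale,
$\E\,m_1\cdot Z=\int\delta\,G\,dt$, and so
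\[
{\cal P}[\gamma+\delta]-{\cal P}[\gamma]\ge
\E\big[F(Y_1+Z)-F(Y_1)-m_1\cdot Z\big]
+\frac12\int_0^1\delta\,(G-t)\,dt .
\]
The last term is nonnegative because $\delta\le0$ on $[q,1]$. The function
$F$ is strictly convex, so the first term is positive unless $Z=0$. Finally
$\E|Z|^2=\int_0^1(\int_t^1\delta)^2G'(t)\,dt$, which vanishes only if
$\delta=0$ almost everywhere. \hfill$\square$

\medskip
Fluctuations of the matrix $Q_{ab}$ are governed by the Hessian of
(\ref{lag}),
\[
{\cal M}^{ab,cd}=\delta_{ab,cd}-\beta^2M\,
\big\langle({\bf n}_a\cdot{\bf n}_b)({\bf n}_c\cdot{\bf n}_d)
\big\rangle_{\rm conn}.
\]
Its Replicon eigenvalues are its double Replica Fourier Transform in the
two cross-overlaps \cite{TDK,DCT}. Take $Q_{ab}=Q_{cd}=t$, with
cross-overlaps $Q_{ac}=t'$ and $Q_{bd}=t''$ above $t$. Given $Y_t$, the
pairs $(a,c)$ and $(b,d)$ are independent. The four-replica average is
therefore $\E\Tr[C(t')C(t'')]$, with
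$C(t')=\E[m_{t'}m_{t'}^{\sf T}|Y_t]$. The disconnected part does not depend
on $t',t''$ and drops out.

The transform of $C$ at $t_1$ is the sum of $\int_{t_1}^qx\,dC$ and of the
jump of $C$ at $a=c$, which is $\epsilon T\,\E[\sH_q|Y_t]$. By (\ref{ito})
this sum is $\epsilon T\,\E[\sH_{t_1}|Y_t]$. The eigenvalues are thus
\begin{equation}\label{repl}
\lambda(t;t_1,t_2)=1-\epsilon\,\E\Tr\big(
\E[\sH_{t_1}|Y_t]\;\E[\sH_{t_2}|Y_t]\big),\qquad t\le t_1,t_2\le q .
\end{equation}
This identification belongs to the replica formalism. Theorem \ref{main}
does not use it.

\section{Zero order approximation}\label{sec:zero}

Let ${\cal B}$ be the set of continuous nondecreasing functions
$g:[0,1]\to[0,2]$, and let $M\ge16$. For $g\in{\cal B}$ define $q$ by
\begin{equation}\label{qeq}
q=\tau+\epsilon T\int_0^qg(t)\,dt .
\end{equation}
The right side is a contraction in $q$, so there is one root, and it lies
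in $[\tau,1)$. Take $\gamma=\epsilon g$ on $[0,q)$ and $\gamma=\beta$ on
$[q,1]$. Equation (\ref{qeq}) then says $\int_0^1\gamma=1$, which is the
sum rule $1-\int_0^1Q(x)\,dx=T$.

Use the variable $s=|y|^2$ and write $\nabla\phi=u(t,s)\,y$ and
$\nabla F=U(s)\,y$. The matrix $\nabla^2\phi$ has the eigenvalue $u$,
$M-1$ times, and the eigenvalue $v=u+2su_s$ once. For $t<q$, eq.
(\ref{pde}) becomes
\begin{equation}\label{ueq}
(\partial_t+\partial_s)u=-\epsilon\,\partial_s\big(2su_s+g\,su^2\big),
\qquad u(q,s)=U(s).
\end{equation}
Define
\begin{equation}
{\cal D}_j=\partial_t+(1+2j\epsilon+2\epsilon g\,su)\,\partial_s
+2\epsilon s\,\partial_s^2 .
\end{equation}
The process $S_t=|Y_t|^2$ has space-time generator ${\cal D}_0$. At
$y=(\sqrt s,0,\ldots,0)$ the nonzero third derivatives of $\phi$ are
$\phi_{111}=2\sqrt s\,v_s$ and the permutations of
$\phi_{1ii}=2\sqrt s\,u_s$, $i\ne1$. Thus $A=\E\,a(t,S_t)$ and
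$B=\E\,b(t,S_t)$, with
\begin{equation}\label{ab}
a=2s\big[3(1-\epsilon)u_s^2+\epsilon v_s^2\big],\qquad
b=(1-\epsilon)u^3+\epsilon v^3 .
\end{equation}
Equation (\ref{sphere}) reads
\begin{equation}\label{ricc}
T\,(U+2\epsilon sU')+sU^2=1 .
\end{equation}
Its positive solution at $\epsilon=0$ is
\begin{equation}\label{U0}
U_0=\frac{2}{T+\sqrt{T^2+4s}},\qquad U_0'=-RU_0^2,\qquad R'=-2R^3,
\end{equation}
where $R(s)=(T^2+4s)^{-1/2}$. Note that $U_0(\tau)=1$ and $R(\tau)=d$.

As $T\to0$, $U$ tends to $s^{-1/2}$, and its derivatives blow up at $s=0$.
This is the obstacle to estimates uniform in $T$. We measure the distance
to the singularity by
\begin{equation}
\rho(t,s)=T^2+s+\tfrac12(q-t).
\end{equation}
Call a function $h(t,s)$ on $[0,q]\times[0,\infty)$ {\it tame} if for each
$p\ge0$ there are $C$, $\kappa$ and $M_*$, independent of $T$ and $g$, such
that
\begin{equation}
|\partial_s^ph|\le C\,(\rho^\kappa+\rho^{-\kappa})
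\qquad\hbox{for all }M\ge M_* .
\end{equation}
For a function of $s$ alone we use $\rho=T^2+s$. From now on
$O(\epsilon^k)$ means $\epsilon^k$ times a tame function.

Sums, products and $s$-derivatives of tame functions are tame. Moving
forward along a line of constant $s-t$ increases $\rho$ by at most $1/2$,
so it preserves tameness. On the line $s=t$ one has $7/16\le\rho\le2$, so
tame functions are bounded there. The next two lemmas are proved in
Appendices \ref{app:U} and \ref{app:u}.

\begin{lemma}\label{lemU}
We have $U'<0$ and
\begin{equation}\label{Ubd}
\frac12\le(T^2+s)\,U^2\le2,\qquad
|U^{(p)}|\le\frac{16^p\,p!\;U}{(T^2+s)^p}.
\end{equation}
For every $k$, $U=\sum_{j<k}\epsilon^jU_j+O(\epsilon^k)$, where the $U_j$
are polynomials in $T,s,U_0,R$ with rational coefficients. In particular
$U_1=2TsR^2U_0^2$.
\end{lemma}

\begin{lemma}\label{lemu}
The function $u$ is tame, $u>0$ and $0\le v\le u$. If $h$ is tame, then
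$\E|h(t,S_t)|$ is bounded uniformly in $t\le q$, $T$, $g$ and large $M$.
\end{lemma}

Two exact identities generate the expansion. The first comes from
integrating (\ref{ueq}) along $s-t={\rm const}$. With $z=s+q-t$,
\begin{equation}\label{I}
u(t,s)=U(z)+\epsilon\int_t^q
\big[\partial_s(2su_s+g\,su^2)\big](r,s+r-t)\,dr .
\end{equation}
The second is It\^o's formula for $r\mapsto h(t,S_r+t-r)$:
\begin{equation}\label{II}
\E\,h(t,S_t)=h(t,t)+2\epsilon\int_0^t
\E\,S_r\big[g(r)\,u(r,S_r)\,h_s+h_{ss}\big]\,dr .
\end{equation}
In the integrand, $h_s$ and $h_{ss}$ are evaluated at $(t,S_r+t-r)$. If $h$
is tame, the integrand is the average of a tame function of $(r,S_r)$.

By the lemmas, $u=U_0(z)+O(\epsilon)$ and
$\E\,h(t,S_t)=h(t,t)+O(\epsilon)$. At zero order, then, $S_t=t$, $q=\tau$,
$u=1$ and $u_s=-d$. This is the spherical solution. Moreover (\ref{ueq})
gives ${\cal D}_0a=6u_s^2+O(\epsilon)$ and ${\cal D}_0b=O(\epsilon)$.
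Therefore, on $[0,q]$ and uniformly in $g\in{\cal B}$,
\begin{equation}\label{AB0}
A(0)=0,\quad A'=6d^2+O(\epsilon),\quad
B=1+O(\epsilon),\quad B'=O(\epsilon).
\end{equation}

\section{Two-replica approximation}\label{sec:two}

We now relate (\ref{AB0}) to the graphs of \cite{CDS}. The constraint
(\ref{block}) needs one constraint-field per block. As in the 2-PI
treatment of $O(N)$ field theories \cite{Berges}, each closed spin loop
then carries a factor $M$, and each constraint-field line a factor $1/M$.
The two-replica graph has one loop and one line. Every other 2-PI graph has
more lines than loops. This counting is formal and is not used in the proof
of Theorem \ref{main}.

Keeping only the two-replica graph, the Dyson equations of \cite{CDS}
become
\[
(Q^{-1})_{ab}=\lambda\delta_{ab}-\beta^2Q_{ab}+Q_{ab}\Lambda_{ab},\qquad
(\Lambda^{-1})_{ab}=\frac M2\,Q_{ab}^2 ,
\]
where $\lambda$ and $\Lambda$ are the mean and the correlator of the
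constraint-field. Put $\widehat Q(t)=\int_t^1x\,dr$ and
$\widehat P(t)=\int_t^12rx\,dr$. Inverting the Parisi matrices as in
\cite{CDS} gives, for $t\le q$,
\[
\int_0^t\frac{dr}{\widehat Q^2}=\beta^2t
+4\epsilon t\int_0^t\frac{r\,dr}{\widehat P^2}.
\]
After two differentiations this is equivalent to
\begin{equation}\label{two}
\widehat Q(0)=T,\qquad
x=\frac{6t\,\widehat Q^3\widehat P}{M\widehat P^3-8t^3\widehat Q^3}.
\end{equation}
The case $M=1$ is the system whose solution was evaluated in \cite{CDS}.

\begin{proposition}
For every $M\ge1$ and $q\in(0,1)$, eq. (\ref{two}) has a solution with $x$
increasing and $x(q^-)<1$, at the temperature
\begin{equation}\label{Tq}
T=(1-q)\exp\int_{1+1/q}^\infty\frac{6\,dw}{Mw^3-6w+4}.
\end{equation}
If $M>1$, every $T\in(0,1)$ is reached. If $M=1$, then as $q\to1$
\begin{equation}\label{Tstar}
T\to\sqrt6\,(2-\sqrt3)^{\sqrt3/2}=0.7829\ldots
\end{equation}
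For large $M$, $x=\epsilon Tg_0\,(1+O(\epsilon))$, uniformly in $T$.
\end{proposition}

\noindent{\it Proof.}
Let $w=\widehat P/(t\widehat Q)$ and $\nu=Mw^3$, so that
$x=6w\widehat Q/[t(\nu-8)]$. From $\widehat Q'=-x$ and $\widehat P'=-2tx$
we get
\[
\frac{d\ln w}{d\ln t}=-\frac{\nu-6w+4}{\nu-8},\qquad
\frac{d\ln\widehat Q}{dw}=\frac6{\nu-6w+4}
=\frac w2\,\frac{d\ln\widehat P}{dw}.
\]
At $t=q$ we have $w=1+1/q>2$. For $w>2$ both $\nu-8$ and
$\nu-6w+4\ge(w-2)(w^2+2w-2)$ are positive. Hence $w$ increases to infinity
as $t$ decreases to $0$, and (\ref{Tq}) follows.

Next,
\[
\frac{d\ln x}{d\ln t}=\frac{\nu\,(\nu+32-32/\nu-18w)}{(\nu-8)^2}.
\]
The bracket increases with $\nu$. At $\nu=w^3$ it equals
$(w-2)^3(w^3+6w^2+6w+4)/w^3>0$, so $x$ is increasing. Also
$x(q^-)\le6q(1+q)/(1+4q+7q^2)<1$.

In (\ref{Tq}), $T\to1$ as $q\to0$. If $M>1$, the integral stays finite as
$q\to1$, so $T\to0$. If $M=1$, the integrand is
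$1/(w-2)-(w+4)/(w^2+2w-2)$. Its pole cancels the factor $1-q$, and
integration gives (\ref{Tstar}).

For large $M$ the equations above give $\widehat Q=(1-q)(1+O(\epsilon))$
and $\widehat P=(1-q^2)(1+O(\epsilon))$. Inserting these in (\ref{two})
proves the last claim. \hfill$\square$

\medskip
The two-replica approximation is thus exact to first order in $1/M$ at all
temperatures. The threshold found in \cite{CDS} comes from a zero of
$Mw^3-6w+4$ at the end point $w=2$, which occurs only for $M=1$.

\section{Expansion to all orders}\label{sec:all}

\subsection{The full-RSB solution}

For $g\in{\cal B}$ define $({\cal T}g)(t)=(A/B)(\min\{t,q\})$. By
(\ref{AB0}), for $M\ge M_0$ the ratio $A/B$ vanishes at $0$ and has
derivative $6d^2+O(\epsilon)\in[1,7]$ on $[0,q]$. Its maximum is
$6d^2\tau+O(\epsilon)\le\frac32+O(\epsilon)\le2$. So ${\cal T}$ maps the
closed convex set ${\cal B}$ into a compact subset of itself.

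At fixed $T$ and $M$ the map is continuous. Indeed, uniform convergence of
$g$ implies convergence of $q$, and of $\gamma$ in $L^1$. By the comparison
principle and $|\nabla\phi|\le1$, two solutions of (\ref{pde}) differ by at
most half the $L^1$ distance between their $\gamma$'s. Interpolation with
the bounds on higher derivatives gives uniform convergence of every
$y$-derivative of $\phi$. Gronwall's lemma gives convergence of $Y$, and
hence of $A$ and $B$.

By Schauder's theorem there is $g\in{\cal B}$ with
\begin{equation}\label{fix}
g=A/B\qquad\hbox{on }[0,q].
\end{equation}
We check the hypotheses of Lemma \ref{crit}. First, $G'>0$ because $u>0$.

On $[0,q]$, eqs. (\ref{Gder}) and (\ref{fix}) give $G''=0$. Let
$\chi_0=\chi(0)=u(0,0)>0$. Since $\sH_0$ is $\chi_0$ times the identity,
$G(t)=\chi_0^2t$. Integrate $\chi'=-\gamma G'$ from $0$ to $q$, and use
$\chi(q)=\beta(1-G(q))$ and (\ref{qeq}):
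\[
\chi_0=\beta(1-\chi_0^2q)+\chi_0^2\,[1-\beta(1-q)].
\]
This factorizes as $(\chi_0-1)[(\beta-1)\chi_0+\beta]=0$. Hence $\chi_0=1$
and $G(t)=t$.

On $[q,1]$ we have $u=U$. By (\ref{ab}) and (\ref{Ubd}),
\[
a\le\frac{C\,U^2}{T^2+s}\le\frac{C'\,U^3}{\sqrt{T^2+s}}\le C'\beta\,U^3,
\qquad b\ge(1-\epsilon)U^3 ,
\]
with absolute constants. For large $M_0$ this gives
$G''=2\,\E(\epsilon a-\beta b)<0$. Since $G(q)=q$ and $G'(q)=1$, we
conclude that $G(t)\le t$. Lemma \ref{crit} now proves part (i) of Theorem
\ref{main}.

\subsection{The recursion}

Let ${\cal R}$ be the ring of polynomials in $T$ and $d$ with rational
coefficients. Let ${\cal A}$ be the ring of polynomials over ${\cal R}$ in
$q,t,s,U_0(z),R(z)$. Its elements are tame, because
$\rho\le T^2+z\le2\rho$. By (\ref{U0}), ${\cal A}$ is closed under
$\partial_s$. It is also closed under the integration in (\ref{I}), along
which $z$ is constant.

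We prove by induction on $k$ that
\begin{equation}\label{ind}
g=\sum_{j<k}\epsilon^jg_j+O(\epsilon^k)\quad\hbox{on }[0,q],\qquad
g_j\in{\cal R}[t].
\end{equation}
For $k=0$ this only says that $g$ is bounded. Assume it for some $k$. The
point is that $g$ enters (\ref{qeq}), (\ref{I}) and (\ref{II}) only with a
factor $\epsilon$.

{\it Step 1.} Iterating (\ref{qeq}) gives $q$ up to $O(\epsilon^{k+1})$,
with coefficients in ${\cal R}$.

{\it Step 2.} Insert Lemma \ref{lemU} and (\ref{ind}) in (\ref{I}). If $u$
is known up to $O(\epsilon^i)$, $i\le k$, the right side gives it up to
$O(\epsilon^{i+1})$. The case $i=0$ is Lemma \ref{lemu}. So $u$, and with
it $a$ and $b$, are expanded up to $O(\epsilon^{k+1})$ with coefficients in
${\cal A}$.

{\it Step 3.} Let $h\in{\cal A}$. The points $(t,s+t-r)$ and $(r,s)$ have
the same $z$. So the integrand of (\ref{II}) again has an expansion with
coefficients in ${\cal A}$, in the variables $(r,s)$, with $t$ as an extra
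polynomial parameter. We may therefore apply (\ref{II}) repeatedly, gaining
one power of $\epsilon$ each time. The remainders are bounded by Lemma
\ref{lemu}, and on the line $s=t$ we have $z=q$. Thus $A$ and $B$ are
expanded up to $O(\epsilon^{k+1})$, with coefficients polynomial in
$t,q,U_0(q),R(q)$.

{\it Step 4.} Taylor expand these coefficients around $q=\tau$, using Step
1. The remainders are uniform, since $T^2+4q'\ge1$ for $q'\ge\tau$. By
(\ref{U0}), all derivatives of $U_0$ and $R$ at $\tau$ lie in ${\cal R}$.
Finally $B=1+O(\epsilon)$, so (\ref{fix}) gives (\ref{ind}) for $k+1$.

The same steps apply to $A'=\E\,{\cal D}_0a$ and $B'=\E\,{\cal D}_0b$. By
(\ref{ueq}), these are averages of polynomials in $\epsilon,s,g$ and the
$s$-derivatives of $u$. Hence $g'$ has an expansion of the same kind, and
integrating it identifies its coefficients with the $g_j'$.

At order $k$ the argument needs $M$ larger than some $M_k$. The finitely
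many values $M_0\le M<M_k$ are absorbed in $C_k$, because $g$ and $g'$ are
bounded. This proves part (ii) for $g$, and for
$\beta(1-q)=1-\epsilon\int_0^qg$.

Equation (\ref{g0}) follows from (\ref{AB0}), and (\ref{g1}) is computed in
Appendix \ref{app:second}.

\subsection{Energy and free energy}

The function $-\beta f$ is convex in $\beta$. It lies below
$\beta{\cal P}[\beta x]$ for every fixed $x$, with equality at the
minimizer. So $-e$ is the $\beta$-derivative of $\beta{\cal P}[\beta x]$ at
fixed $x$.

The function $\Phi(t,y)=\beta\phi(t,y/\beta)$ solves
$\partial_t\Phi+\frac12\beta^2(\epsilon\Delta\Phi+x|\nabla\Phi|^2)=0$, with
a final condition independent of $\beta$. Differentiating in $\beta$ and
applying the Feynman-Kac formula gives
\[
\partial_\beta\Phi(0,0)=\int_0^1(\chi+\gamma G)\,dt .
\]
On $[q,1]$ the integrand is $\beta$. On $[0,q]$ we have $G=t$ and
$\chi=\int_t^1\gamma$. The integral therefore equals $2\int_0^1t\gamma\,dt$.
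With (\ref{parisi}) and (\ref{qeq}),
\begin{equation}\label{energy}
-e=\int_0^1t\gamma\,dt=\frac{1+\tau}2-\epsilon\int_0^q(\tau-t)\,g\,dt
-\frac{\epsilon^2T}2\Big(\int_0^qg\,dt\Big)^2 .
\end{equation}
This gives the expansion of $e$. In the first integral on the right,
replacing $q$ by $\tau$ changes $e$ by $O(\epsilon^3)$. Inserting
(\ref{g0}) and (\ref{g1}) then yields (\ref{e2}).

As $T\to1$ we have $q\to0$ and $-f\to1/4$. So
$f=-T/4+T\int_1^\beta e\,d\beta'$. A uniform remainder for $e$ gives a
uniform remainder for $f$, and the proof of Theorem \ref{main} is complete.

The RS value of $-e$ at $T=0$ is
$\sqrt\epsilon\,\E|W_1|=1-\epsilon/4+\epsilon^2/32+O(\epsilon^3)$.
Comparison with (\ref{e0}) shows that replica symmetry breaking leaves the
first order term of \cite{Moore} unchanged. It raises the ground state
energy by $1/(40M^2)+O(M^{-3})$.

\subsection{The Replicon band}

\begin{proposition}
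For $M\ge M_0$ and $0<T<1$, the eigenvalues (\ref{repl}) fill the interval
$[0,\,1-\beta^2(1-q)^2]$. They vanish exactly when $t_1=t_2=t$. Uniformly
in $T$,
\begin{equation}\label{band}
\lambda(t;t_1,t_2)=\frac{3\,(t_1^2+t_2^2-2t^2)}{M(2-T)^2}+O(M^{-2}).
\end{equation}
\end{proposition}

\noindent{\it Proof.}
By (\ref{ito}), $\E[\sH_{t_i}|Y_t]=\sH_t-{\sf K}_i$, where
${\sf K}_i=\epsilon\int_t^{t_i}g(r)\,\E[\sH_r^2|Y_t]\,dr$. Since $G'=1$,
\[
\lambda=\epsilon\,\E\Tr\big[{\sf K}_1(\sH_t-{\sf K}_2)
+\sH_t{\sf K}_2\big].
\]
The matrices $\sH_t$, $\sH_t-{\sf K}_i$ and ${\sf K}_i$ are positive
semidefinite. They have rank at least $M-1$, except that ${\sf K}_i=0$ when
$t_i=t$. This gives the sign of $\lambda$ and its zeros.

For the same reason $\lambda$ increases with $t_1$ and $t_2$. By Jensen's
inequality its maximum is $\lambda(0;q,q)=1-\chi(q)^2$, and
$\chi(q)=\beta(1-q)$. By continuity it takes all intermediate values.

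Write $u_t=u(t,S_t)$ in the rest of this proof. The matrix $\sH_t$ differs
from $u_t$ times the identity by a matrix of rank at most one and norm at
most $u_t$. Hence
$\epsilon\,\E\Tr(\sH_t\sH_r^2)=\E\,u_tu_r^2+O(\epsilon)$. Section
\ref{sec:zero} gives $\E\,u_t^p=1+O(\epsilon)$ for each fixed $p$. By the
Cauchy-Schwarz inequality, $\E(u_t-1)(u_r^2-1)=O(\epsilon)$, so
$\E\,u_tu_r^2=1+O(\epsilon)$. The term ${\sf K}_1{\sf K}_2$ contributes
$O(\epsilon^2)$. Therefore
\[
\lambda=\epsilon\int_t^{t_1}g_0\,dr+\epsilon\int_t^{t_2}g_0\,dr
+O(\epsilon^2),
\]
which is (\ref{band}). \hfill$\square$

\medskip
The two-replica approximation gives a band bordered by zero modes for
$T>0.78$ \cite{CDS}. Here this structure is exact, and it persists at all
$T<1$. By (\ref{chi0}), its width at low temperature is
$3/(2M)+3/(40M^2)+O(T+M^{-3})$.

\section{Conclusion}

With the block size as parameter, the expansion around the spherical model
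is an asymptotic series for the exact solution, to all orders and uniformly
down to $T=0$. Its first order is the two-replica approximation of
\cite{CDS}. Each further order follows from (\ref{qeq}), (\ref{I}),
(\ref{II}) and (\ref{fix}) by polynomial algebra.

We have not computed $M_0$, nor treated the longitudinal and anomalous
sectors of the Hessian. Above all, the theorem does not cover $M=1$, and
the series cannot simply be summed there. To see this, note that (\ref{ab})
and (\ref{fix}) give $g'(0)=6(1+2\epsilon)\,u_s(0,0)^2$. As $T\to1$, eqs.
(\ref{I}) and (\ref{ricc}) give $u_s(0,0)\to-1/(1+2\epsilon)$, so
\[
x'(0)\to\frac6{M+2}=\frac6M\sum_{j\ge0}\Big(-\frac2M\Big)^j .
\]
The series diverges at $M=1$. Its sum, however, continues to the known
Ising slope $2$, whereas the two-replica approximation gives $6$.

As an extrapolation without error bound, (\ref{e0}) at $M=1$ gives the
ground state energy $-121/160=-0.75625$. The Ising value is $-0.7632$
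\cite{CR}, and the low temperature RS branch of \cite{CDS} gives
$-1/\sqrt2\simeq-0.707$. Whether a resummation of the full series yields
the Ising solution remains open.

\appendix

\section{Proof of Lemma \ref{lemU}}\label{app:U}

Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function
$J_{M/2-1}$. For a unit vector ${\bf n}_0$ one has
$\int d{\bf n}\,e^{r{\bf n}_0\cdot{\bf n}}=\prod_l(1+r^2/j_l^2)$, and
$j_1>M/2-1\ge M/4$ \cite[Ch.~15]{Watson}. Hence
\[
U(s)=\sum_l\frac{2\epsilon T}{s+(\epsilon Tj_l)^2},\qquad
(\epsilon Tj_l)^2\ge\frac{T^2}{16}.
\]
This proves $U'<0$ and the bound on $U^{(p)}$.

By (\ref{ricc}), $U\le U(0)=\beta$. Also $sU^2=|\nabla F|^2\le1$. Together
these give $(T^2+s)U^2\le2$. Since $U'<0$, eq. (\ref{ricc}) gives
$TU+sU^2\ge1$. So $U\ge U_0\ge1/(T+\sqrt s)$, which implies the lower
bound. In particular $U$ is tame.

Subtracting the equation for $U_0$ from (\ref{ricc}) gives
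\begin{equation}\label{Uit}
U=U_0-\frac{2\epsilon Ts\,U'}{T+sU+sU_0}.
\end{equation}
The denominator is tame and at least $T+sU_0\ge\frac12\sqrt{T^2+s}$, so its
reciprocal is tame. Thus $U=U_0+O(\epsilon)$, and the denominator is
$T+2sU_0+O(\epsilon)=1/R+O(\epsilon)$.

If $U$ is known up to $O(\epsilon^k)$, expand the reciprocal of the
denominator as a finite geometric sum with remainder. Then (\ref{Uit})
gives $U$ up to $O(\epsilon^{k+1})$. By (\ref{U0}) the coefficients have
the stated form, and $U_1=-2TsRU_0'$.

\section{Proof of Lemma \ref{lemu}}\label{app:u}

Fix $T>0$ and $M$. Since $\phi$ is radial with bounded derivatives, all
$s$-derivatives of $u$ are bounded. The operator ${\cal D}_j$ generates the
squared modulus of a diffusion in $\mathbb R^{M+2j}$ with bounded Lipschitz
drift. So the Feynman-Kac formula and the comparison principle apply to
${\cal D}_j$ plus a bounded potential, for functions of polynomial growth.
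Convexity of $\phi$ gives $u,v\ge0$, and $|\nabla\phi|\le1$ gives
$su\le\sqrt s$.

{\it The barrier.} For $\kappa>0$ and $M\ge8(\kappa+1)$,
\begin{align}
{\cal D}_j\rho^{-\kappa}
&=-\kappa\big(\tfrac12+2j\epsilon+2\epsilon gsu\big)\rho^{-\kappa-1}
 +2\epsilon\kappa(\kappa+1)\,s\,\rho^{-\kappa-2}\nonumber\\
&\le-\tfrac14\kappa\,\rho^{-\kappa-1}.\label{bar}
\end{align}
The factor $\frac12$ in the definition of $\rho$ was chosen to produce this
negative margin, which does not depend on $T$.

{\it Bounds on $u$ and $su_s$.} Equation (\ref{ueq}) reads
${\cal D}_1u+\epsilon gu^2=0$. The Feynman-Kac formula gives $u>0$. Let
$\bar u=2\exp(q-t)\,\rho^{-1/2}$. By (\ref{bar}), for $M\ge16$,
\[
{\cal D}_1\bar u+\epsilon g\bar u^2\le
\bar u\,\Big(-1-\frac1{8\rho}+\frac{11\,\epsilon}{\sqrt\rho}\Big)\le0 .
\]
Thus $[{\cal D}_1+\epsilon g(u+\bar u)](u-\bar u)\ge0$. At $t=q$ we have
$u\le\bar u$ by (\ref{Ubd}). Hence $u\le\bar u\le6\rho^{-1/2}$ everywhere.

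Differentiating (\ref{ueq}) gives
\begin{equation}\label{u1}
\big[{\cal D}_2+\epsilon g\,(4u+2su_s)\big]u_s=0 .
\end{equation}
The potential is bounded, because $2su_s=v-u$. Since $U'<0$, we get
$u_s\le0$. So $0\le v\le u$ and $|su_s|\le u/2\le3\rho^{-1/2}$.

{\it A linear estimate.} Let $\kappa\ge1$ and
$\omega=\rho^\kappa+\rho^{-\kappa}$, and suppose $|c|\le C_0\rho^{-1/2}$.
Then
\[
{\cal D}_j\rho^\kappa\le C(\rho^{\kappa-1}+\rho^{\kappa-1/2})\le2C\omega,
\qquad |c|\,\omega\le C_0(\rho^{-\kappa-1}+2\omega).
\]
When $\epsilon C_0\le\kappa/4$, the singular term is absorbed by
(\ref{bar}). So, for large $M$,
\begin{equation}\label{lin}
({\cal D}_j+\epsilon c)\,\omega\le C_1\omega,
\end{equation}
with $C_1$ independent of $T$, $g$ and $M$. Comparison with
$\pm\exp[(C_1+1)(q-t)]\,\omega$ gives the following. If
$|({\cal D}_j+\epsilon c)h|\le\omega$, and $|h|\le\omega$ at $t=q$, then
$|h|\le\exp(C_1+1)\,\omega$.

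{\it Higher derivatives.} The linear estimate applied to (\ref{u1}) bounds
$u_s$. For $p\ge2$, differentiating (\ref{ueq}) $p$ times gives
\[
\big[{\cal D}_{p+1}+2(p+1)\,\epsilon g\,(u+su_s)\big]\partial_s^pu
=-\epsilon g\,\Pi_p ,
\]
where $\Pi_p$ is a polynomial in $s,u,\ldots,\partial_s^{p-1}u$. The
potential has the required form. The final condition $U^{(p)}$ is bounded
by (\ref{Ubd}), and the source by induction on $p$. Taking $\kappa$ large
enough, the linear estimate bounds $\partial_s^pu$. So $u$ is tame.

{\it Averages.} With $j=0$ and $c=0$, eq. (\ref{lin}) gives
$\E\,\omega(t,S_t)\le\exp(C_1)\,\omega(0,0)$. The right side is uniformly
bounded, because $7/16\le\rho(0,0)\le3/2$.

\section{Computing the second order}\label{app:second}

At $s=\tau$, eq. (\ref{U0}) and Lemma \ref{lemU} give $U_0=1$ and
\begin{align*}
&U_0'=-d,\qquad U_0''=2d^2+2d^3,\qquad U_0'''=-6d^3-12d^4-12d^5,\\
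&U_1=2T\tau d^2,\qquad U_1'=2Td^2-4T\tau d^3-8T\tau d^4 .
\end{align*}
From (\ref{qeq}) and (\ref{g0}),
$q=\tau+3\epsilon T\tau^2d^2+O(\epsilon^2)$.

Put $s=t+\zeta$. Near $\zeta=0$, eq. (\ref{I}) gives
$u=U_0+\epsilon\,\eta(t,\zeta)+O(\epsilon^2)$, with
\[
\eta=3T\tau^2d^2\,U_0'+U_1+\partial_\zeta\int_t^\tau
(r+\zeta)\big(2U_0'+6d^2r\,U_0^2\big)\,dr .
\]
Here $U_0$ and $U_1$ are evaluated at $\tau+\zeta$. Using $T=1-\tau$ and
$d=1/(1+\tau)$, one finds at $\zeta=0$
\begin{align*}
\eta&=2d\,t-(5d^2+2d^3)\,t^2+4d^3t^3,\\
\eta_\zeta&=c_0-8(d^2+d^3)\,t+(18d^3+12d^4+12d^5)\,t^2
 -(12d^4+8d^5)\,t^3,
\end{align*}
where $c_0=2d^5(1+4\tau+3\tau^2+3\tau^3-\tau^4)$. Equation (\ref{II})
becomes
\[
\E\,h(t,S_t)=\big[h+\epsilon\,(4d^2t^3h_s+t^2h_{ss})\big]_{s=t}
+O(\epsilon^2).
\]

For $A$ we need this with $h=(t+\zeta)\,U_0'^{\,2}$, for which
\[
h_s=d^2-4(d^3+d^4)\,t,\qquad
h_{ss}=-8(d^3+d^4)+(20d^4+40d^5+32d^6)\,t .
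\]
Write $A=6d^2t+\epsilon A_1+O(\epsilon^2)$ and
$B=1+\epsilon B_1+O(\epsilon^2)$. By (\ref{ab}),
\begin{align*}
A_1&=-12d\,t\,\eta_\zeta-6d^2t+2t\,(3U_0'+2tU_0'')^2
 +24d^2t^3h_s+6t^2h_{ss}\\
&=12(d^2-dc_0)\,t+(-40d^4+160d^5+80d^6)\,t^3+48d^5t^4,\\
B_1&=3\eta-1+(1-2d\,t)^3-12d^3t^3+(12d^2+6d^3)\,t^2\\
&=9d^2t^2-8d^3t^3 .
\end{align*}
Then $g_1=A_1-6d^2t\,B_1$, which is (\ref{g1}).

Three checks are available. First, $\eta(0,0)=0$, as $u(0,0)=1$ requires.
Second, the term of order $\epsilon$ in
$G'=\E[(1-\epsilon)u^2+\epsilon v^2]$ is
\[
2\eta-1+(1-2d\,t)^2-8d^3t^3+(6d^2+4d^3)\,t^2=0 .
\]
Third, the terms displayed in (\ref{e2}) give the specific heat
$(1-\epsilon)/2$ at $T=0$, with no $\epsilon^2$ correction. This is the
equipartition value for $M-1$ angles per block.

\end{document}
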